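\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*),font=\normalfont}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Polynomial delay of Fisher--KPP fronts in paraboloids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Fisher--KPP equation with Dirichlet boundary condition in a domain of $\R^{1+d}$ whose cross-section at abscissa $x$ is $x^\gamma\omega$, where $\omega\subset\R^d$ is smooth and bounded and $\gamma\in(0,1/2]$. For compactly supported initial data, we locate the front up to a bounded error. If $1/4<\gamma<1/2$, it is at
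\[
2t-\frac{\mu}{2(1-2\gamma)}(2t)^{1-2\gamma}-\frac{3+d\gamma}{2}\log t+O(1),
\]
where $\mu$ is the first Dirichlet eigenvalue of $\omega$. If $\gamma<1/4$, the front is pulled by its far tail: the polynomial delay is given by a variational formula and the coefficient $3$ is replaced by $1+4\gamma$. At $\gamma=1/4$ and $\gamma=1/2$, the logarithmic coefficient involves the first eigenvalue of a harmonic oscillator. In any wider domain, the delay along the axis is that of the whole space.
\end{abstract}

{\noindent\bf 2020 Mathematics Subject Classification:} 35K57, 35B40, 35C07.\\
{\bf Keywords:} Fisher--KPP equation, Bramson correction, unbounded domain, nonlocally pulled front.

\section{Introduction}

\subsection{Model and main result}

The Fisher--KPP equation $u_t=\Delta u+u(1-u)$ describes the invasion of a habitat by a population which grows and diffuses. In $\R^N$, an initially localised population occupies at time $t$ a ball of radius
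\begin{equation}\label{eq:whole}
2t-\frac{N+2}{2}\log t+O(1).
\end{equation}
This is due to Bramson \cite{Bra} for $N=1$ and to G\"artner \cite{Gar} in general.

A hostile boundary slows the invasion down. In a straight cylinder it lowers the linear growth rate by the first eigenvalue of the cross-section, and so changes the speed. In a cone it has no effect on the speed \cite{LL}. Between these two geometries lie the domains which open sublinearly, such as paraboloids. To our knowledge, the analogue of \eqref{eq:whole} was not known in any of them. We determine it here for every power-law opening.

Let $d\geq1$ and $\gamma\in(0,1/2]$, and let $\omega\subset\R^d$ be a bounded domain with smooth boundary. Points of $\R^{1+d}$ are written $(x,y)$ with $x\in\R$ and $y\in\R^d$. Let $\Omega$ be a smooth domain such that, for some $x_0>0$, the set $\Omega\cap\{x\leq x_0\}$ is bounded and
\[
\Omega\cap\{x>x_0\}=\{(x,y):x>x_0,\ y\in x^\gamma\omega\}.
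\]
Let $u$ be the solution, with values in $[0,1]$, of
\begin{equation}\label{eq:kpp}
u_t=\Delta u+f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad u(0,\cdot)=u_0 .
\end{equation}
Our assumptions are the following.
\begin{enumerate}[label=(A\arabic*),leftmargin=35pt]
\item $f\in C^1([0,1])$, $f(0)=f(1)=0$, $f>0$ on $(0,1)$, and $r-Mr^{1+\nu}\leq f(r)\leq r$ for some $M,\nu>0$ and all $r\in[0,1]$.
\item $u_0\colon\Omega\to[0,1]$ is continuous, compactly supported and not identically zero.
\end{enumerate}

The cross-section enters the result through the first Dirichlet eigenvalue $\mu>0$ in $\omega$ of the operator
\[
H=-\Delta_\eta+Q(\eta),\qquad Q(\eta)=\begin{cases}0&\text{if }\gamma<1/2,\\ |\eta|^2/4&\text{if }\gamma=1/2.\end{cases}
\]
We denote by $\varphi$ a positive eigenfunction for $\mu$. When $\gamma=1/4$, we also need the number $p$ such that $p+\frac12$ is the first Dirichlet eigenvalue of $-\partial_{rr}+r^2/4$ on $(-2\mu,\infty)$. Comparison with $\R$ and with $(0,\infty)$ shows that $p\in(0,1)$. When $\gamma<1/4$, we need
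\[
T_0(x)=\max_{k\geq0}\ \frac1{1+k^2}\int_0^x\sqrt{k^2+\mu r^{-2\gamma}}\dd r .
\]
Finally, we put $m=d\gamma/2$ and
\begin{equation}\label{eq:T}
T(x)=\begin{cases}
T_0(x)+\Big(\dfrac14+\gamma+\dfrac m2\Big)\log x&\text{if }0<\gamma<1/4,\\[8pt]
\dfrac x2+\dfrac\mu2\sqrt x+\Big(\dfrac12+\dfrac p4-\dfrac{\mu^2}{16}+\dfrac m2\Big)\log x&\text{if }\gamma=1/4,\\[8pt]
\dfrac x2+\dfrac{\mu\,x^{1-2\gamma}}{4(1-2\gamma)}+\Big(\dfrac34+\dfrac m2\Big)\log x&\text{if }1/4<\gamma<1/2,\\[8pt]
\dfrac x2+\Big(\dfrac34+\dfrac\mu4+\dfrac m2\Big)\log x&\text{if }\gamma=1/2 .
\end{cases}
\end{equation}

\begin{thm}\label{thm:main}
Assume (A1) and (A2). The front reaches the abscissa $x$ at time $T(x)+O(1)$, in the following sense. For every $h\in(0,1)$ and every compact set $\cK\subset\omega$, there is $C>0$ such that, for all $x\geq C$,
\begin{align}
u(t,x,y)&\leq h&&\text{if }\ 0\leq t\leq T(x)-C\ \text{ and }\ y\in x^\gamma\omega,\label{eq:upper}\\
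u(t,x,y)&\geq h&&\text{if }\ t\geq T(x)+C\ \text{ and }\ y\in x^\gamma\cK.\label{eq:lower}
\end{align}
\end{thm}

Inverting $T$ gives the position of the front at time $t$. For example, in the planar region $|y|<x^{1/3}$ it is
\[
2t-\frac{3\pi^2}8(2t)^{1/3}-\frac53\log t+O(1).
\]
As $\gamma$ runs over $(0,1/2)$, the exponent $1-2\gamma$ of the delay takes every value in $(0,1)$. The next statement shows that no further regime occurs beyond $\gamma=1/2$.

\begin{prop}\label{prop:wide}
Assume (A1) and (A2), but let $\Omega\subset\R^{1+d}$ be any smooth domain which contains $\{x>x_0,\ |y|<x^\gamma\}$ for some $x_0>0$ and $\gamma>1/2$. Put $T(x)=\frac x2+\frac{d+3}4\log x$. Then, for every $h\in(0,1)$ and $R>0$, there is $C>0$ such that, for $x\geq C$, \eqref{eq:upper} holds for all $y$ with $(x,y)\in\Omega$, and \eqref{eq:lower} holds for $|y|\leq R\sqrt x$.
\end{prop}

It is instructive to compare \eqref{eq:T} with the simplest guess. Write $W(x)=\mu x^{-2\gamma}$. A front which always moved at the speed $2\sqrt{1-W}$ of the cylinder with the local cross-section would reach $x$ at time
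\[
T_{\rm loc}(x)=\int^x\frac{\dd r}{2\sqrt{1-W(r)}} .
\]
For $\gamma\geq1/4$ we have $T=T_{\rm loc}+O(\log x)$. For $\gamma<1/4$, expanding the expression defining $T_0$ around $k=1$ gives
\[
T_0(x)=\frac x2+\frac14\int_0^xW+\frac1{4x}\Big(\int_0^xW\Big)^2-\frac1{16}\int_0^xW^2+o(x^{1-4\gamma}),
\]
and therefore
\[
T(x)=T_{\rm loc}(x)-\Big(\frac{\gamma^2\mu^2}{(1-4\gamma)(1-2\gamma)^2}+o(1)\Big)x^{1-4\gamma}.
\]
So in narrow domains the front arrives polynomially earlier than its local speed would allow.

\subsection{Related work}

\paragraph{Fronts in unbounded domains.}
Proofs of \eqref{eq:whole} by PDE methods, and refinements of it, are given in \cite{HNRR,Duc,RRR}. Hamel and Rossi \cite{HR} study the logarithmic lag in $\R^N$ for data with unbounded support. In domains with a boundary, the results we know concern the linear speed. Berestycki, Hamel and Nadirashvili \cite{BHN} treat general domains with the Neumann condition. With the Dirichlet condition, Lou and Lu \cite{LL} treat cones, and Berestycki and Graham \cite{BG} treat the half-space. In both cases the speed is that of the whole space. We take from \cite{Gar,HNRR} the idea of replacing the nonlinearity by an absorbing boundary which moves with the front.

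\paragraph{Polynomial delays.}
A delay of order $t^{1/3}$ occurs when the diffusivity depends on time on a macroscopic scale \cite{FZ,MZ,NRR}. Other powers are produced by a nonlocal competition with a heavy tail \cite{Pen,BHR}. Closest to our setting, Berestycki, Geldbach and Pain \cite{BGP} find, up to a tight error, the maximal displacement of a planar branching Brownian motion whose branching rate depends on the angle. It has a polynomial correction with exponent in $(0,1/2)$, governed by the first eigenvalue of a transversal operator. The method of following the first eigenfunction of a slowly varying operator is used in \cite{MZ,BGP}, by means of eigenfunction expansions. We use a pointwise version of it in Section~\ref{sec:cross}. In our problem the equation has constant coefficients, and the delay comes from the shape of the domain alone.

\paragraph{Nonlocally pulled fronts.}
A front can be accelerated by a more favourable region lying ahead of it \cite{HS,GL}. Lam and Wu \cite{LW} compute logarithmic corrections for fronts in shifting environments. Bovier and Hartung \cite{BH} consider branching Brownian motion whose variance is perturbed by a negative power of the time horizon, and find a logarithmic coefficient which depends linearly on that power. Our regime $\gamma<1/4$ has both features. The number $p$ which appears at $\gamma=1/4$ is familiar from the persistence of Brownian motion below a square-root boundary \cite{Uch}.

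\subsection{Heuristics and structure of the paper}

Let $\gamma<1/2$. The front spends a time of order $x$ near the abscissa $x$, whereas diffusion across the domain takes a time of order $x^{2\gamma}$. Ahead of the front, we thus expect $u\approx a(t,x)\varphi(y/x^\gamma)$, where
\begin{equation}\label{eq:heur}
a_t=a_{xx}+\frac{2m}x\,a_x+\big(1-W(x)\big)a .
\end{equation}
The potential $W$ accounts for the polynomial delay. The drift expresses the spreading of mass over a growing cross-section. It contributes a factor $x^{-m}$, hence the term $\frac m2\log x$ in \eqref{eq:T}.

In the plane $(t,x)$, the front deviates from a straight line by an amount of order $t^{1-2\gamma}$. This has to be compared with the diffusive scale $\sqrt t$. If $\gamma>1/4$, the deviation is negligible, and absorption at the front produces Bramson's factor $t^{-3/2}$. If $\gamma=1/4$, the two scales agree and a self-similar eigenvalue problem appears.

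If $\gamma<1/4$, the characteristics of \eqref{eq:heur} which feed the front at time $t$ have travelled far ahead of it, so absorption matters only near their end. The front then moves slightly faster than the critical speed, by an amount $\sigma\asymp t^{-2\gamma}$. At distance $z$ ahead of it, the solution is about $\sigma^{-1}(1-e^{-\sigma z})e^{-z}$. The front therefore sits where the solution of the linear equation, which carries a factor $t^{-1/2}$, is of order $t^{2\gamma}$. This is why $3/2$ is replaced by $1/2+2\gamma$.

The proof uses the maximum principle. In Section~\ref{sec:1d} we construct a subsolution and a supersolution of \eqref{eq:heur} which vanish on the same moving boundary, and which satisfy their inequalities with a quantified margin. In Section~\ref{sec:cross} we lift them to $\Omega$, using coordinates in which the longitudinal and transversal directions are exactly orthogonal. The margin pays for all errors made in this step. In Section~\ref{sec:upper} it also pays for a boundary layer, needed because $\varphi$ vanishes at the wall, and in Section~\ref{sec:lower} it pays for the nonlinearity. Section~\ref{sec:wide} treats wide domains.

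\subsection{Open questions and remarks}

\begin{enumerate}
\item We prove a bound $O(1)$, and not convergence. For $\gamma<1/2$, we expect $u$ to converge, away from the wall, to the travelling wave of minimal speed centred at $x=T^{-1}(t)+\log\varphi(y/x^\gamma)+\text{const}$.
\item The construction for $\gamma<1/4$ should adapt to widths which grow more slowly than any power. We have not pursued this.
\item For $f(u)=u-u^2$, equation \eqref{eq:kpp} describes a branching Brownian motion killed on $\partial\Omega$, which starts at $(x,y)$ and has to reach the support of $u_0$. Its particles move towards the narrow end. The maximal displacement of the process started at the narrow end is a different problem when $\gamma\leq1/4$, and our results do not cover it.
\end{enumerate}

\subsection{Notation}

We write $C$ and $c$ for positive constants whose values may differ from line to line, and $A\asymp B$ if $cB\leq A\leq CB$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $t\to\infty$ and are uniform in the space variables. Inequalities involving $t$ are asserted for $t\geq t_0$, where $t_0$ is increased finitely many times. The constants in Sections~\ref{sec:1d} and~\ref{sec:cross} do not depend on $t_0$. The linearised operator is
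\[
\cL v=v_t-\Delta v-v .
\]

\section{The one-dimensional problem}\label{sec:1d}

In this section $\gamma\in(0,1/2]$, $m\geq0$ and $\mu\geq0$ are free parameters, with $\mu>0$ if $\gamma\leq1/4$, and $T$ is given by \eqref{eq:T}. For a function $a(t,\xi)$, put
\[
\cM a=a_t-a_{\xi\xi}-\frac{2m}\xi a_\xi-\big(1-W(\xi)\big)a,\qquad W(\xi)=\mu\xi^{-2\gamma}.
\]
Let $\vartheta=\min(1,4\gamma)$ and $L=t^{1-\vartheta/2}$, so that $L\geq\sqrt t$. We fix $\theta\in(0,1/32]$ and $\eps=\theta/4$, small enough that $4\eps\leq\vartheta$ and
\[
2\gamma(2+\theta)<1\ \text{ if }\gamma<\tfrac14,\qquad 2\eps\leq2\gamma-\tfrac12\ \text{ if }\gamma>\tfrac14,\qquad 2\eps\leq1-2\gamma\ \text{ if }\gamma<\tfrac12 .
\]
In particular $L/t\leq t^{-2\eps}$. Given a position $X(t)$, we write
\[
z=\xi-X(t),\qquad Z=\frac zL,\qquad s=\frac1{z(1+z)^{1+\theta}}+\frac{1+Z^2}{t^{1+\eps}} .
\]
The function $s$ is the margin mentioned in the introduction.

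\begin{prop}\label{prop:1d}
There are a smooth function $X$ with
\begin{equation}\label{eq:X}
X'(t)=2+O(t^{-2\gamma}),\qquad X^{-1}(x)=T(x)+O(1)\quad\text{as }x\to\infty,
\end{equation}
a constant $K>0$, and a smooth function $a$ on $\{t\geq t_0,\ z\geq0\}$, zero for $z=0$ and positive for $z>0$, with the following property. Put
\[
G=t^{-\eps}(Z^2-K)+(1+z)^{-\theta},\qquad a^\pm=a\,e^{\pm G}.
\]
Then, for $z>0$:
\begin{enumerate}
\item $\pm\cM a^\pm\geq c\,s\,a^\pm$;
\item $|a^\pm_\xi+a^\pm|+|a^\pm_{\xi\xi}-a^\pm|\leq Ct^{1-\eps}s\,a^\pm$;
\item $a^\pm\leq Ce^{-z/2}$, and $a^\pm\asymp ze^{-z}$ when $z\leq4t^\gamma$.
\end{enumerate}
\end{prop}

\subsection{An approximate solution}

We use two identities. For a positive function $a(t,\xi)$, define
\[
\Gamma[a]=X'+\frac{2m}\xi+\frac{2a_\xi}a .
\]
If $A$ is a function of $(t,z)$, and $A_t$ denotes its derivative at fixed $z$, then
\begin{equation}\label{eq:prod}
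\cM(aA)=A\,\cM a+a\big(A_t-A_{zz}-\Gamma[a]A_z\big).
\end{equation}
If $P$ is a function of $(t,\xi)$, then
\begin{equation}\label{eq:exp}
e^{-P}\cM e^P=P_t-P_{\xi\xi}-\Big(P_\xi+\frac m\xi\Big)^2+\frac{m^2}{\xi^2}-1+W(\xi).
\end{equation}

\begin{lem}\label{lem:base}
There are a smooth function $X$ satisfying \eqref{eq:X} and smooth functions $P(t,\xi)$ and $A(t,z)$, with $A=0$ for $z=0$ and $A>0$ for $z>0$, such that $a=e^PA$ satisfies the following for $z>0$.
\begin{enumerate}[label=(\alph*)]
\item $|\cM a|=o(s)\,a$.
\item $\displaystyle\frac7{4z}-\frac C{\sqrt t}-\frac{Cz}t\ \leq\ \Gamma[a]\ \leq\ \frac2z+\frac{CL}t-(1-o(1))\frac zt$.
\item $|P_\xi+1|\leq C(L+z)/t$ and $|P_{\xi\xi}|\leq C/t$. Moreover,
\[
\frac{|A_z|}A\leq C\Big(\frac1z+\frac{L+z}t\Big),\qquad\frac{|A_{zz}|}A\leq C\Big(\frac1z+\frac1t+\frac{z^2}{t^2}\Big).
\]
\item $a\asymp ze^{-z}$ when $z\leq4t^\gamma$.
\end{enumerate}
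\end{lem}

\begin{proof}[Proof for $\gamma\geq1/4$]
Here $L=\sqrt t$ and $Z=z/\sqrt t$.

\emph{Step 1: the self-similar profile.} If $\gamma>1/4$, put
\[
b=0,\qquad\kappa=\frac32,\qquad F(Z)=Ze^{-Z^2/4}.
\]
If $\gamma=1/4$, put
\[
b=2^{-3/2}\mu,\qquad\kappa=1+\frac p2-\frac{\mu^2}2,\qquad F(Z)=e^{-Z^2/8}D_p\Big(\frac Z{\sqrt2}-2\mu\Big).
\]
Here $D_p$ is the parabolic cylinder function, that is, the solution of $D''=(r^2/4-p-1/2)D$ with $D_p(r)\sim r^pe^{-r^2/4}$ as $r\to\infty$. By the definition of $p$, it has a simple zero at $-2\mu$ and is positive on $(-2\mu,\infty)$. The recurrence $D_p'=-\frac r2D_p+pD_{p-1}$ gives $D_p'/D_p=-r/2+O(1/r)$ as $r\to\infty$. In both cases $F(0)=0$, $F>0$ on $(0,\infty)$, and
\begin{equation}\label{eq:F}
F''+\frac Z2F'+\Big(\kappa-\frac12+bZ\Big)F=0,\qquad\Big|\frac{F'}F-\frac1Z+\frac Z2\Big|\leq C .
\end{equation}
Let $A=\sqrt t\,F(Z)$. Then \eqref{eq:F} gives
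\begin{equation}\label{eq:A}
\frac{A_t-A_{zz}}A=\frac{\kappa+bZ}t,\qquad\frac{A_z}A=\frac1z-\frac z{2t}+O(t^{-1/2}),\qquad\frac{|A_{zz}|}A\leq C\,\frac{1+Z^2}t .
\end{equation}

\emph{Step 2: the position.} Choose $x_1$ with $W(x_1)\leq1/2$, and let $X$ be the inverse, for large arguments, of
\[
\tau(x)=\int_{x_1}^x\frac{\dd r}{2\sqrt{1-W(r)}}+\frac{\kappa+m}2\log x .
\]
The integrand equals $\frac12+\frac W4+\frac{3W^2}{16}+O(W^3)$. Hence $\tau=T+O(1)$ in each of the last three cases of \eqref{eq:T}, and \eqref{eq:X} holds. From $X'=1/\tau'(X)$ and $X''=-\tau''(X)X'^3$ we get
\begin{align}
\frac{X'^2}4-1+W(X)&=-\frac{\kappa+m}t+O(t^{-1-2\gamma}\log t),\label{eq:X1}\\
X''&=-2W'(X)+O(t^{-2}).\label{eq:X2}
\end{align}
We claim that, for $z\geq0$,
\begin{equation}\label{eq:lin}
-\frac{X''z}2+W(X+z)-W(X)=-\frac{bZ}t+O\big(t^{-1-2\eps}(1+Z^2)\big).
\end{equation}
If $\gamma>1/4$, the left-hand side is $O(zt^{-1-2\gamma})$, which suffices because $2\eps\leq2\gamma-\frac12$. If $\gamma=1/4$, it equals $2W'(X)z+O(zt^{-2}+z^2t^{-5/2})$ by \eqref{eq:X2} and Taylor's formula, and $2W'(X)=-\mu X^{-3/2}=-bt^{-3/2}+O(t^{-2})$. This proves \eqref{eq:lin}.

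\emph{Step 3: the estimates.} Let $P=m\log(t/\xi)-X'z/2$. Then $\Gamma[e^P]=0$, and \eqref{eq:exp} gives
\[
e^{-P}\cM e^P=\frac mt-\frac{X''z}2+\frac{X'^2}4-1+W(X+z)+O(t^{-2}).
\]
Combining this with \eqref{eq:prod}, \eqref{eq:A}, \eqref{eq:X1} and \eqref{eq:lin}, we find $\cM a/a=O(t^{-1-2\eps}(1+Z^2))$, which is (a). Since $\Gamma[a]=2A_z/A$, part (b) follows from \eqref{eq:A}. So does (c), because $P_\xi=-1+O(t^{-2\gamma})$ and $P_{\xi\xi}=m/\xi^2$. Finally, if $z\leq4t^\gamma$, then $Z\leq4$, so $A\asymp z$, and $P=-z+O(1)$. This is (d).
\end{proof}

\begin{proof}[Proof for $\gamma<1/4$]
Here $L/t=t^{-2\gamma}$.

\emph{Step 1: the phase.} For $\xi\geq t$, define
\[
S(t,\xi)=\min_{k\geq0}\Big\{(1+k^2)t-\int_0^\xi\sqrt{k^2+W(r)}\dd r\Big\}.
\]
Since $\int_0^\xi W=O(\xi^{1-2\gamma})$, we have, uniformly in $k\geq1/4$,
\begin{equation}\label{eq:int}
\int_0^\xi(k^2+W)^{-j/2}\dd r=\xi k^{-j}\big(1+O(\xi^{-2\gamma})\big),\qquad j\in\{-1,1,3\}.
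\end{equation}
The expression to be minimised is convex in $k^2$. The minimum is therefore attained at the root $k=k(t,\xi)$ of
\begin{equation}\label{eq:k}
\int_0^\xi(k^2+W)^{-1/2}\dd r=2t .
\end{equation}
By \eqref{eq:int}, this root exists and exceeds $1/4$, and
\begin{equation}\label{eq:S0}
k=\frac\xi{2t}\big(1+O(t^{-2\gamma})\big),\qquad S=t-\frac{\xi^2}{4t}\big(1+O(t^{-2\gamma})\big).
\end{equation}
Put $\lambda=(k^2+W(\xi))^{1/2}$. Then $S_t=1+k^2$ and $S_\xi=-\lambda$, so that
\begin{equation}\label{eq:HJ}
S_t=S_\xi^2+1-W .
\end{equation}
Differentiating \eqref{eq:k} in $\xi$ gives $kk_\xi\int_0^\xi(k^2+W)^{-3/2}\dd r=1/\lambda$. With \eqref{eq:int} and \eqref{eq:S0}, this yields
\begin{equation}\label{eq:Sxx}
S_{\xi\xi}=-\frac{kk_\xi+W'(\xi)/2}\lambda=-\frac{1+O(t^{-2\gamma})}{2t}.
\end{equation}

\emph{Step 2: the position.} Let $\beta=\frac12+m+2\gamma$, and define $X(t)$ by
\[
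S(t,X(t))=\beta\log t .
\]
By \eqref{eq:S0} and $S_\xi<0$, this defines a smooth function with $X=2t(1+O(t^{-2\gamma}))$. At $\xi=X$, both $k$ and $\lambda$ equal $1+O(t^{-2\gamma})$. Differentiating the definition of $X$ gives
\begin{equation}\label{eq:Xp}
X'=\frac{1+k^2-\beta/t}\lambda=2+O(t^{-2\gamma}).
\end{equation}
By the definition of $T_0$, we have $S(T_0(x),x)=0$. As $S_t\geq1$, it follows that $0\leq t-T_0(X)\leq\beta\log t$. Between these two times $S_t(\cdot,X)=2+O(t^{-2\gamma})$, so $t=T_0(X)+\frac\beta2\log t+o(1)$. This proves \eqref{eq:X}.

We now compute by how much $X'$ exceeds $2\lambda$. Multiplying \eqref{eq:k} by $k^2$ shows that
\[
S=(1-k^2)t-\int_0^\xi W(k^2+W)^{-1/2}\dd r .
\]
At $\xi=X$ we have $|(k^2+W)^{-1/2}-1|\leq C(t^{-2\gamma}+W)$. Moreover $\int_0^XW^2=O(t^{1-4\gamma})$, because $\gamma<1/4$. Hence
\[
1-k^2=\frac1t\int_0^XW+O(t^{-4\gamma})=\frac{2W(X)}{1-2\gamma}+O(t^{-4\gamma}).
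\]
By \eqref{eq:Xp}, at $\xi=X$,
\[
X'-2\lambda=\frac{1-k^2-2W(X)-\beta/t}\lambda=\sigma+O(\sigma^2),\qquad\text{where }\ \sigma=\frac{4\gamma\mu}{1-2\gamma}(2t)^{-2\gamma}.
\]
Together with \eqref{eq:Sxx}, this gives, for all $z\geq0$,
\begin{equation}\label{eq:drift}
X'+2S_\xi(t,X+z)=\sigma+O(\sigma^2)-\big(1+O(\sigma)\big)\frac zt .
\end{equation}

\emph{Step 3: the estimates.} Let
\[
P=S-\tfrac12\log t-m\log\xi,\qquad A=1-e^{-\sigma z}.
\]
By \eqref{eq:exp}, \eqref{eq:HJ} and \eqref{eq:Sxx},
\[
e^{-P}\cM e^P=-\frac1{2t}-S_{\xi\xi}+O(t^{-2})=O(t^{-1-2\gamma})=o(s).
\]
Next, $\Gamma[e^P]=X'+2S_\xi$ and $\sigma'/\sigma=-2\gamma/t$. Writing $r=\sigma z$, we deduce from \eqref{eq:drift} that
\[
\frac{|A_t-A_{zz}-\Gamma[e^P]A_z|}A=\frac{\sigma\,\big|z\sigma'/\sigma+\sigma-\Gamma[e^P]\big|}{e^r-1}\leq C\,\frac{\sigma^3+r/t}{e^r-1}\leq C\,\frac{\sigma^3+1/t}{r(1+r)^2}.
\]
On the other hand, $s\geq\sigma^{2+\theta}r^{-1}(1+r)^{-1-\theta}$. Since $2\gamma(2+\theta)<1$, we have $\sigma^3+1/t=o(\sigma^{2+\theta})$. Thus (a) follows from \eqref{eq:prod}.

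By \eqref{eq:drift},
\[
\Gamma[a]=\sigma\coth(\sigma z/2)+O(\sigma^2)-\big(1+O(\sigma)\big)\frac zt .
\]
Since $\max(2/z,\sigma)\leq\sigma\coth(\sigma z/2)\leq2/z+\sigma$, we obtain (b). Part (c) follows from \eqref{eq:Sxx} and from the bounds $0\leq A_z/A\leq1/z$ and $|A_{zz}|/A\leq\sigma/z$.

Finally, $e^{P(t,X)}\asymp t^{2\gamma}\asymp1/\sigma$ by the choice of $\beta$. If $z\leq4t^\gamma$, then $A\asymp\sigma z$ and $P(t,X+z)-P(t,X)=-z+O(1)$. This is (d).
\end{proof}

\subsection{Proof of Proposition \ref{prop:1d}}

\begin{proof}[Proof of Proposition \ref{prop:1d}]
Take $X$ and $a$ from Lemma~\ref{lem:base}, and write $\Gamma=\Gamma[a]$.

Part (i). By \eqref{eq:prod},
\[
\frac{\cM a^\pm}{a^\pm}=\frac{\cM a}a\pm\big(G_t-G_{zz}-\Gamma G_z\big)-G_z^2 .
\]
In view of (a), both signs follow from
\begin{equation}\label{eq:G}
G_t-G_{zz}-\Gamma G_z-G_z^2\geq cs .
\end{equation}
Write $G=G_1+G_2$, with $G_1=t^{-\eps}(Z^2-K)$ and $G_2=(1+z)^{-\theta}$, and use $G_z^2\leq2G_{1,z}^2+2G_{2,z}^2$.

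We have
\[
G_{1,t}=t^{-1-\eps}\big(\eps K+(\vartheta-2-\eps)Z^2\big),\qquad G_{1,z}=\frac{2t^{-\eps}z}{L^2}.
\]
The upper bound in (b) and $L^2\geq t$ give
\[
G_{1,t}-G_{1,zz}-\Gamma G_{1,z}-2G_{1,z}^2\geq t^{-1-\eps}\Big(\eps K-6-CZ+\big(\vartheta-\eps-o(1)\big)Z^2\Big).
\]
Since $4\eps\leq\vartheta$, we can fix $K$ so large that the right-hand side is at least $\frac\vartheta4t^{-1-\eps}(1+Z^2)$.

For $G_2$, the lower bound in (b) and $\theta\leq1/32$ give
\begin{align*}
-G_{2,zz}-\Gamma G_{2,z}-2G_{2,z}^2&=\frac\theta{(1+z)^{1+\theta}}\Big(\Gamma-\frac{1+\theta}{1+z}-\frac{2\theta}{(1+z)^{1+\theta}}\Big)\\
&\geq\frac\theta{(1+z)^{1+\theta}}\Big(\frac1{2z}-\frac C{\sqrt t}-\frac{Cz}t\Big).
\end{align*}
If $z\leq c_0\sqrt t$ with $c_0$ small, the last bracket is at least $1/(4z)$. If $z>c_0\sqrt t$, the two negative terms contribute $O(t^{-1}z^{-\theta})=O(t^{-1-2\eps})$, which is absorbed by the estimate for $G_1$. This proves \eqref{eq:G}.

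Part (ii). Write $a^\pm=e^{\tilde P}A$ with $\tilde P=P\pm G$. By (c),
\[
|\tilde P_\xi+1|\leq C\Big(\frac1{1+z}+\frac{L+z}t\Big),\qquad|\tilde P_{\xi\xi}|\leq C\Big(\frac1{1+z}+\frac1t\Big).
\]
Insert these bounds, and those of (c) for $A$, into
\[
\frac{a^\pm_\xi}{a^\pm}=\tilde P_\xi+\frac{A_z}A,\qquad\frac{a^\pm_{\xi\xi}}{a^\pm}=\tilde P_{\xi\xi}+\tilde P_\xi^2+2\tilde P_\xi\frac{A_z}A+\frac{A_{zz}}A .
\]
The left-hand side of (ii) is then at most $C\big(1/z+(L/t)(1+Z^2)\big)a^\pm$. We have $(L/t)(1+Z^2)\leq t^{1-\eps}s$, because $L/t\leq t^{-2\eps}$. We also have $1/z\leq Ct^{1-\eps}s$: use the first term of $s$ if $z\leq\sqrt t$, and the second one otherwise.

Part (iii). The function $G$ is bounded for $z\leq4t^\gamma$, so the second claim follows from (d). By (b) and $G_z\leq2t^{-\eps}z/t$,
\[
\frac{a^+_\xi}{a^+}=\frac{\Gamma-X'}2-\frac m\xi+G_z\leq\frac1z-\frac34 ,
\]
which is at most $-1/2$ for $z\geq4$. Hence $a^+\leq Ce^{-z/2}$. Finally $a^-\leq Ca^+$, because $G$ is bounded below.
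\end{proof}

\section{Following the ground state of the cross-section}\label{sec:cross}

For $\gamma\in(0,1/2]$ and $x>0$, we use the coordinates
\begin{equation}\label{eq:coord}
\eta=\frac y{x^\gamma},\qquad\xi=\sqrt{x^2+\gamma|y|^2}.
\end{equation}
The level sets of $\xi$ are orthogonal to the curves on which $\eta$ is constant. As a result, no mixed derivative appears in the Laplacian of a product. From now on $m=d\gamma/2$.

\begin{lem}\label{lem:sep}
Let $a=a(t,\xi)$ and $g=g(t,\eta)$ be smooth. At points where $x\geq1$ and $|\eta|^2\leq x$,
\begin{equation}\label{eq:sep}
\cL(ag)=g\big(\cM a+E_1\big)+a\big(g_t+\xi^{-2\gamma}(H-\mu)g+E_2\big),
\end{equation}
where
\begin{align*}
|E_1|&\leq C(1+|\eta|^4)\Big(\xi^{-1}|a_{\xi\xi}-a|+\xi^{-1-2\eps}\big(|a|+|a_\xi|+|a_{\xi\xi}|\big)\Big),\\
|E_2|&\leq C(1+|\eta|^2)\,\xi^{-2}\big(|\nabla_\eta g|+|\nabla^2_\eta g|\big).
\end{align*}
In particular, for the functions $a=a^\pm$ of Proposition~\ref{prop:1d},
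\begin{equation}\label{eq:E1}
|E_1|\leq C(1+|\eta|^4)\,t^{-\eps}s\,a^\pm .
\end{equation}
\end{lem}

\begin{proof}
We have $\nabla\xi=(x,\gamma y)/\xi$ and $\nabla\eta_i=(-\gamma\eta_i/x,\ x^{-\gamma}e_i)$, where $(e_i)$ is the canonical basis of $\R^d$. Hence $\nabla\xi\cdot\nabla\eta_i=0$. With $q=\gamma(1-\gamma)|y|^2/\xi^2$, direct computation gives
\[
|\nabla\xi|^2=1-q,\qquad\Delta\xi=\frac{2m+q}\xi,\qquad\Delta g=\frac{\Delta_\eta g}{x^{2\gamma}}+\frac{\gamma^2(\eta\cdot\nabla_\eta)^2g+\gamma\,\eta\cdot\nabla_\eta g}{x^2}.
\]
Therefore \eqref{eq:sep} holds with
\[
E_1=q\Big(a_{\xi\xi}-\frac{a_\xi}\xi\Big)-\xi^{-2\gamma}Qa,\qquad E_2=\xi^{-2\gamma}\Delta_\eta g-\Delta g .
\]
Since $\xi^2=x^2(1+\gamma|\eta|^2x^{2\gamma-2})$, we have $\xi\asymp x$ and $|x^{-2\gamma}-\xi^{-2\gamma}|\leq C|\eta|^2\xi^{-2}$. This gives the bound on $E_2$.

If $\gamma<1/2$, then $Q=0$ and $q\leq C|\eta|^2\xi^{2\gamma-2}\leq C|\eta|^2\xi^{-1-2\eps}$. If $\gamma=1/2$, then $q=Qx/\xi^2$, so $|q-Q/\xi|\leq C|\eta|^4\xi^{-2}$. In both cases the bound on $E_1$ follows. Finally, \eqref{eq:E1} follows from Proposition~\ref{prop:1d}(ii), from $\xi\geq t$, and from $t^{-1-2\eps}\leq t^{-\eps}s$.
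\end{proof}

We return to the domain $\Omega$ of Theorem~\ref{thm:main}, in which $\eta\in\omega$ is bounded and $0\leq\xi-x\leq C$ for $x>x_0$. Put
\[
\cD=\{(t,x,y):t>t_0,\ (x,y)\in\Omega,\ x>x_0,\ \xi>X(t)\}.
\]
For large $t_0$, the lateral boundary of $\cD$ consists of a part of $\partial\Omega$ and of the surface $z=0$.

The error $E_2$ does not vanish at the wall, so it cannot be compared with $\varphi$. To compensate for it, let $\psi$ solve $-\Delta_\eta\psi=1$ in $\omega$, with $\psi=0$ on $\partial\omega$. By Hopf's lemma, $\psi\asymp\varphi\asymp\operatorname{dist}(\cdot,\partial\omega)$. Consequently,
\begin{equation}\label{eq:psi}
(H-\mu)\psi=1+O(\varphi).
\end{equation}

\begin{lem}\label{lem:lift}
There is $B>0$ such that the functions $\Phi^\pm=\varphi\pm Bt^{2\gamma-2}\psi$ satisfy $\Phi^\pm=(1+o(1))\varphi$ and
\[
\pm\cL(a^\pm\Phi^\pm)\geq c\,s\,a^\pm\varphi\quad\text{in }\cD .
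\]
\end{lem}

\begin{proof}
The first claim holds for any $B$, since $\psi\asymp\varphi$. Apply Lemma~\ref{lem:sep} with $g=\Phi^\pm$. For $t$ large, $\|\Phi^\pm\|_{C^2}\leq\|\varphi\|_{C^2}+1$, so $|E_2|\leq C_0\xi^{-2}$ with $C_0$ independent of $B$. We take $B=C_0$. As $\xi\geq t$, we have $\xi^{-2}\leq\xi^{-2\gamma}t^{2\gamma-2}\leq t^{-2}$. With \eqref{eq:psi} and $|\Phi^\pm_t|\leq Ct^{-2}\varphi$, this gives
\[
\pm\big(\Phi^\pm_t+\xi^{-2\gamma}(H-\mu)\Phi^\pm+E_2\big)\geq-Ct^{-2}\varphi=-o(s)\,\varphi .
\]
On the other hand, $\pm(\cM a^\pm+E_1)\geq c\,s\,a^\pm$ by Proposition~\ref{prop:1d}(i) and \eqref{eq:E1}.
\end{proof}

\section{Upper bound for the solution}\label{sec:upper}

The function $a^+\Phi^+$ is a supersolution, but no multiple of it dominates $u$ on the moving boundary, even after a shift in $z$, because it vanishes at the wall. We add to it a layer of thickness $t^\gamma$.

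\subsection{A boundary layer}

Fix a smooth function $\chi\colon\R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
\[
\ell_j=e^{-z}\chi\Big(\frac z{jt^\gamma}\Big),\qquad j\in\{1,2\}.
\]
Writing $w=jt^\gamma$, and evaluating $\chi$ and its derivatives at $z/w$, we have
\[
e^z\cM\ell_j=\Big(X'-2+\frac{2m}\xi\Big)\Big(\chi-\frac{\chi'}w\Big)-\frac{\gamma z}{tw}\chi'-\frac{\chi''}{w^2}+W\chi .
\]
By \eqref{eq:X} and $\gamma\leq1/2$, it follows that, for $z\geq0$,
\begin{equation}\label{eq:layer}
|\cM\ell_j|\leq Ct^{-2\gamma}e^{-z}\ind{z\leq2jt^\gamma}.
\end{equation}

\begin{lem}\label{lem:layer}
There is $B'>0$ such that $\ell=\ell_1+B'\ell_2\psi$ satisfies
\[
\cL\ell\geq-Ct^{-2\gamma}e^{-z}\varphi\,\ind{z\leq4t^\gamma}\quad\text{in }\cD .
\]
\end{lem}

\begin{proof}
For $a=\ell_j$, the term $E_1$ of Lemma~\ref{lem:sep} is $O(t^{-1}e^{-z})$ and vanishes for $z>2jt^\gamma$. It therefore obeys the bound \eqref{eq:layer} as well. Taking $g=1$ in \eqref{eq:sep}, and noting that $\ell_2=e^{-z}$ on the support of $\ell_1$, we obtain
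\[
\cL\ell_1\geq-C_1t^{-2\gamma}\ell_2
\]
for some constant $C_1$. Taking $g=\psi$ and using \eqref{eq:psi}, we obtain
\[
\cL(\ell_2\psi)\geq\big(\xi^{-2\gamma}-C\xi^{-2}\big)\ell_2-Ct^{-2\gamma}e^{-z}\varphi\,\ind{z\leq4t^\gamma}.
\]
On the support of $\ell_2$ we have $t\leq\xi\leq3t$, so $\xi^{-2\gamma}-C\xi^{-2}\geq t^{-2\gamma}/4$. It remains to take $B'=4C_1$.
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of \eqref{eq:upper}]
Let $v^+=a^+\Phi^++\ell$. By Proposition~\ref{prop:1d}(iii), for $0<z\leq4t^\gamma$,
\begin{equation}\label{eq:margin}
s\,a^+\geq c(1+z)^{-1-\theta}e^{-z}\geq c\,t^{-\gamma(1+\theta)}e^{-z}.
\end{equation}
Since $\theta<1$, Lemmas~\ref{lem:lift} and~\ref{lem:layer} show that $\cL v^+\geq0$ in $\cD$ if $t_0$ is large. Moreover $v^+\geq0$, and $v^+\geq1$ on $\{z=0\}$.

Increase $t_0$ so that $u_0$ vanishes in the section of $\cD$ at time $t_0$. The function $\tilde u(t,\cdot)=u(t-t_0,\cdot)$ takes values in $[0,1]$, vanishes on $\partial\Omega$, and satisfies $\cL\tilde u\leq0$ by (A1). Thus $\tilde u\leq v^+$ on the parabolic boundary of $\cD$. Both functions are bounded, so the maximum principle gives
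\[
u(t-t_0,x,y)\leq v^+(t,x,y)\leq Ce^{-z/2}\quad\text{in }\cD .
\]
Now $z\geq x-X(t)$, $X'\geq1$ and $X^{-1}=T+O(1)$. Hence $z$ is as large as we wish when $t-t_0\leq T(x)-C$ with $C$ large. This proves \eqref{eq:upper}.
\end{proof}

\section{Lower bound for the solution}\label{sec:lower}

\subsection{A subsolution}

We subtract a small multiple of the supersolution from the subsolution. The difference is positive only on a bounded set, which allows us to place it below $u$ at time $t_0$.

\begin{lem}\label{lem:sub}
There is $c>0$ such that $u\geq c\,\varphi(\eta)$ at all points of $\cD$ with $1\leq z\leq3$.
\end{lem}

\begin{proof}
For $\delta_1>0$, put
\[
v^-=\delta_1\big(a^-\Phi^--e^{-6}a^+\Phi^+\big).
\]
We fix $t_0$ so that Lemma~\ref{lem:lift} applies and $\Phi^+/2\leq\Phi^-\leq\Phi^+$. Then $\cL v^-\leq-c\,\delta_1s\,a^-\varphi$ in $\cD$. Where $v^->0$, Proposition~\ref{prop:1d}(iii) gives
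\[
M(v^-)^{1+\nu}\leq C\delta_1^{1+\nu}e^{-\nu z/2}a^-\varphi .
\]
Since $s\geq(1+z)^{-3}$, for $\delta_1$ small we have $v^-\leq1$ and, by (A1),
\begin{equation}\label{eq:sub}
v^-_t-\Delta v^--f(v^-)\leq\cL v^-+M(v^-)^{1+\nu}\leq0\quad\text{in }\cD\cap\{v^->0\}.
\end{equation}

The function $v^-$ vanishes on the lateral boundary of $\cD$. Since $a^-/a^+=e^{-2G}$, it can be positive only where $G<3$, which is a bounded set on each bounded time interval. At time $t_0$ we have $v^-\leq C\delta_1\operatorname{dist}(\cdot,\partial\Omega)$. By the strong maximum principle and Hopf's lemma, $u(t_0,\cdot)/\operatorname{dist}(\cdot,\partial\Omega)$ is bounded below by a positive constant on each bounded subset of $\Omega$. After reducing $\delta_1$, we thus have $v^-\leq u$ at time $t_0$. The comparison principle in $\cD\cap\{v^->0\}$ gives $u\geq v^-$ in $\cD$.

Finally, if $1\leq z\leq3$, then $G\leq2$, and so $v^-\geq\delta_1(e^{-4}/2-e^{-6})\,a^+\Phi^+\geq c\,\varphi$.
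\end{proof}

\subsection{Proof of the lower bound}

We need the hair-trigger effect of Aronson and Weinberger \cite{AW}: under (A1), a solution of $U_t=\Delta U+f(U)$ in $\R^N$ with values in $[0,1]$, which is not identically zero, converges to $1$ locally uniformly as $t\to\infty$. We write $B_\rho$ for the ball of radius $\rho$ centred at the origin of $\R^{1+d}$.

\begin{lem}\label{lem:hair}
Let $0<c_1\leq h<1$. There are $\rho,t_1>0$ such that the solution $U_\rho$ of the Dirichlet problem in $B_\rho$ with initial condition $c_1\mathbf 1_{B_1}$ satisfies $U_\rho\geq h$ on $[t_1,\infty)\times B_1$.
\end{lem}

\begin{proof}
Let $U$ be the solution in the whole space with the same initial condition. Choose $t_1$ so that $U\geq(1+h)/2$ on $[t_1,2t_1]\times B_1$. As $\rho\to\infty$, $U_\rho$ converges to $U$ uniformly on this set, so $U_\rho\geq h$ there for $\rho$ large. In particular $U_\rho(t_1,\cdot)\geq U_\rho(0,\cdot)$. By comparison, $U_\rho(t+t_1,\cdot)\geq U_\rho(t,\cdot)$ for all $t\geq0$, and the claim follows.
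\end{proof}

\begin{proof}[Proof of \eqref{eq:lower}]
Let $x$ be large and $y\in x^\gamma\cK$. Put $t'=X^{-1}(\xi(x,y)-2)$, so that $t'=T(x)+O(1)$. Since $|\nabla\xi|\leq1$, at time $t'$ we have $1\leq z\leq3$ on the unit ball centred at $(x,y)$. On this ball, $\eta$ stays in a fixed compact subset of $\omega$. By Lemma~\ref{lem:sub}, $u(t',\cdot)\geq c_1$ on this ball, for some $c_1\in(0,h]$ which does not depend on $(x,y)$.

Take $\rho$ and $t_1$ from Lemma~\ref{lem:hair}. For $x$ large, the ball of radius $\rho$ centred at $(x,y)$ lies in $\Omega$. By comparison, $u(t,x,y)\geq h$ for all $t\geq t'+t_1$. This proves \eqref{eq:lower} and completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of Proposition \ref{prop:wide}}\label{sec:wide}

\begin{proof}[Proof of Proposition \ref{prop:wide}]
We apply Proposition~\ref{prop:1d} twice with the exponent $1/2$, first with $(m,\mu)=(d/2,0)$ and then with $(m,\mu)=(d/4,d/2)$. In both cases \eqref{eq:T} gives $T(x)=\frac x2+\frac{d+3}4\log x$.

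\emph{Upper bound.} Take $(m,\mu)=(d/2,0)$ and $\xi=|(x,y)|$. Then $\cL=\cM$ on functions of $(t,\xi)$. By Proposition~\ref{prop:1d}(i), \eqref{eq:layer} and \eqref{eq:margin}, the function $v^+=a^++\ell_1$ satisfies $\cL v^+\geq0$ for $z>0$. It equals $1$ for $z=0$. We conclude as in Section~\ref{sec:upper}.

\emph{Lower bound.} Take $(m,\mu)=(d/4,d/2)$, the coordinates \eqref{eq:coord} with exponent $1/2$, and
\[
H=-\Delta_\eta+\frac{|\eta|^2}4,\qquad\varphi(\eta)=e^{-|\eta|^2/4},\qquad\eta\in\R^d .
\]
Then $(H-\mu)(\varphi g_0)=\varphi\,(-\Delta_\eta g_0+\eta\cdot\nabla_\eta g_0)$ for any smooth function $g_0$. Fix $0<\delta<\min(\eps/4,\,2\gamma-1)$, let $K_1=(d+2)/\delta$, and put
\[
g=\varphi\,\big(1+t^{-\delta}(K_1-|\eta|^2)\big),\qquad v^-=\delta_1\big(a^-g-e^{-6}a^+\varphi\big).
\]
Let $\mathcal O$ be the set where $t>t_0$, $x>0$, $z>0$ and $v^->0$. On $\mathcal O$ we have $0<g\leq2\varphi$ and $G\leq4$. Consequently,
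\[
|\eta|^2\leq K_1+t^\delta,\qquad z\leq Ct^{(1+\eps)/2},\qquad x\sim\xi\sim2t .
\]
Since $\delta<2\gamma-1$, the sections of $\mathcal O$ at fixed times are relatively compact in $\Omega$ when $t_0$ is large. On $\mathcal O$,
\[
g_t+\xi^{-1}(H-\mu)g=t^{-1-\delta}\varphi\,\Big(-\delta K_1+\delta|\eta|^2+(1+o(1))(d-|\eta|^2)\Big)\leq-t^{-1-\delta}\varphi .
\]
In Lemma~\ref{lem:sep}, for both products $a^-g$ and $a^+\varphi$, we have $|E_2|\leq Ct^{-2+2\delta}\varphi$. By \eqref{eq:E1}, we also have $|E_1|\leq Ct^{2\delta-\eps}s\,a^\pm$. With Proposition~\ref{prop:1d}(i), this gives, on $\mathcal O$,
\[
\cL(a^-g)\leq-c\,s\,a^-g,\qquad\cL(a^+\varphi)\geq0 .
\]
Since $v^-\leq\delta_1a^-g$, the inequality \eqref{eq:sub} holds on $\mathcal O$ for $\delta_1$ small, as in Lemma~\ref{lem:sub}. The function $u(t_0,\cdot)$ is positive in $\Omega$, so $v^-\leq u$ at time $t_0$ after reducing $\delta_1$. The comparison principle gives $u\geq v^-$ on $\mathcal O$.

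In particular, for $t$ large, $u\geq c$ when $1\leq z\leq3$ and $|\eta|\leq R+1$. For such $\eta$ we have $\xi=x+O(1)$, and the distance to $\partial\Omega$ tends to infinity with $x$. We conclude with Lemma~\ref{lem:hair}, as in the proof of \eqref{eq:lower}.
\end{proof}

\end{document}
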